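# Learning-Augmented Online TSP in Polynomial Time: Doubling Metrics, Minor-Free Graphs and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Online Traveling Salesperson Problem (OLTSP), requests are released over time, and a unit-speed server must serve them all as early as possible. If the request locations are predicted correctly, the optimal competitive ratio is 3/2. The known algorithms that attain it take exponential time, except on rings, on trees with few leaves and on flowers with few petals. Bampis et al. (2023) asked whether this can be avoided in the Euclidean plane, in planar graphs and in graphs of bounded treewidth.

We show that it can, up to an arbitrarily small $\varepsilon$, in every doubling metric and every graph excluding a fixed minor. Our algorithm is deterministic, runs in polynomial time, and is $(3/2+\varepsilon)$-consistent. It keeps, up to $\varepsilon$, the smoothness and robustness known for general metrics. The proof has two parts. First, in any metric space, a $\gamma$-approximation for offline TSP with two release times yields competitive ratio $\gamma+1/2+\varepsilon$. Second, TSP with release times has an approximation scheme in the spaces above.

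In arbitrary metrics we do not reach 3/2. There we lower the polynomial-time ratio for known locations from $5/2$ to $11/5+\varepsilon$, up to an additive term proportional to the radius of the instance.

## 1 Introduction

OLTSP was introduced by Ausiello et al. [1]. A server starts at the origin of a metric space and learns of each request at its release time. It must serve all requests and, in the *closed* variant, return to the origin. In the *open* variant it may stop anywhere. In general metrics, no deterministic algorithm has competitive ratio below 2 for either variant [1].

Learning-augmented algorithms [19] use predictions to get around such bounds. Gouleakis et al. [4] proposed predicting the location of each request, but not its release time. With correct predictions, ratio 3/2 is achievable in every metric space [3]. This is optimal for the closed variant on the line [4] and for the open variant on the ring [3].

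The algorithm of [3] inspects all $n!$ orders of the requests. Bampis et al. [2] replaced these by a smaller dominating family and added smoothness and robustness. Their running time is polynomial on the ring, but exponential in the number of leaves of a tree, in the number of petals of a flower, and in $n$ for Euclidean and general metrics. They asked for tractable algorithms on cactus, bounded-treewidth and planar graphs. They also asked whether consistency close to 3/2 is efficiently achievable in the plane, or in other spaces where TSP has an approximation scheme.

In this work, we obtain consistency $3/2+\varepsilon$ in polynomial time on all the spaces they name, and on two much larger classes.

### 1.1 Our contributions and techniques

Our first result separates the online difficulty of the problem from its computational difficulty.

**Theorem 1 (Reduction).** *In any metric space, a $\gamma$-approximation for offline TSP with at most two distinct release times yields a $(1+\varepsilon)(\gamma+1/2)$-competitive algorithm for OLTSP with known locations. The algorithm calls the approximation $O(1/\varepsilon)$ times. This holds for both variants.*

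The algorithm pretends that every missing request is released right now, and leaves once this optimistic instance has a short enough solution. It needs no family of permutations.

Call a space *structured* if it has bounded doubling dimension or is a weighted graph that excludes a fixed minor. Structured spaces include all normed spaces of fixed dimension, trees, flowers, cacti, planar graphs and graphs of bounded treewidth.

**Theorem 2 (Offline Problem).** *In structured spaces, closed and open TSP with release times have a deterministic polynomial-time approximation scheme. With at most two distinct release times, its running time is $f(\varepsilon)$ times a polynomial in the input size.*

For doubling metrics, the main step shows that a light spanner can be given bounded treewidth by adding and contracting edges of small total length.

Our main result combines the two theorems. Here $\eta$ is the prediction error of [2].

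**Theorem 3 (Doubling and Minor-Free Metrics).** *For every $\varepsilon>0$, OLTSP with predicted locations in structured spaces has a deterministic algorithm with competitive ratio at most*

- *$\min\{3/2+5\eta,\ 11/4\}+\varepsilon$ in the closed variant, and*
- *$\min\{3/2+5\eta,\ 17/6\}+\varepsilon$ in the open variant.*

*Its running time is $f(\varepsilon)$ times a polynomial in the input size.*

The line and the ring belong to both classes. Hence the constant 3/2 cannot be improved for either class, even with unlimited computation.

Finally, we consider arbitrary metrics. Given an $\alpha$-approximation for TSP, waiting for the last release gives ratio $1+\alpha$. We know of no better polynomial-time bound in the literature, even when locations and release times are all known in advance (see [5, Lemma 13]). Let $R$ be the largest distance from the origin to a request.

**Theorem 4 (General Metrics).** *Given a polynomial-time $\alpha$-approximation for TSP with $\alpha\le2$, both variants of OLTSP with known locations have a polynomial-time algorithm with*
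$$|\mathrm{ALG}|\le (1+4\alpha/5)\,|\mathrm{OPT}|+O\big(\sqrt{R\,|\mathrm{OPT}|}\big).$$

With Christofides' algorithm [16], this is at most $(11/5+\varepsilon)|\mathrm{OPT}|+O(R/\varepsilon)$. In any space where TSP has an approximation scheme, the leading constant becomes $9/5+\varepsilon$.

**Table 1.** Consistency for the closed variant.

| Space | Previous work | This paper (polynomial time) |
|---|---|---|
| Trees with $l$ leaves | $3/2$ in time $O(2^l n^3)$ [2] | $3/2+\varepsilon$ |
| Flowers with $p$ petals | $3/2$ in time $O(6^p n^3)$ [2] | $3/2+\varepsilon$ |
| Euclidean, doubling | $3/2$ in time $O(2^n n^2)$ [2] | $3/2+\varepsilon$ |
| Planar, minor-free | $3/2$ in time $O(2^n n^2)$ [2] | $3/2+\varepsilon$ |
| General | $5/2$ in polynomial time | $11/5+\varepsilon$, plus $O(R/\varepsilon)$ |

### 1.2 Further related works

Our waiting rule reformulates the one in [2, 3]. The smoothness and robustness arguments of Section 4 are those of [2], adapted to approximate solutions.

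TSP has approximation schemes in Euclidean spaces [7], doubling metrics [8], planar graphs [13] and minor-free graphs [11, 12]. We follow Klein's strategy [13] of computing a spanner, contracting a light edge set and running a dynamic program. Net-respecting edges and the removal of dense balls come from Bartal, Gottlieb and Krauthgamer [8] and Gottlieb [9].

With release times, Augustine and Seiden [15] gave an approximation scheme for trees with a bounded number of leaves. The closest offline work is by Sitters [14]. His schemes for minimum latency on trees and in the plane allow release times, and also cut the route into a constant number of segments. We claim no new offline technique for those two spaces.

Without predictions, Ascheuer et al. [6] obtained a polynomial-time ratio of about 2.65 for the closed variant. Baligács et al. [20] recently improved the bounds for the open variant on the half-line. Bernardini et al. [5] study predictions that include release times, and Guragain and Sharma [21] study predicted locations for the latency objective on the line.

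## 2 Preliminaries

**Online TSP.** As in [1, 2], the space has a metric $d$ and an origin $O$, and the server can move continuously along shortest paths. Request $q_i$, for $1\le i\le n$, has a location $x_i$ and a release time $t_i$. We write $Z=|\mathrm{OPT}|$ for the optimal makespan.

For an order $\sigma$ of the requests, let $\ell(\sigma)$ be the length of its route and $\ell_i(\sigma)$ the length of the part after $q_i$. In the closed variant both include the return to $O$. A server that follows $\sigma$ from time 0, waiting at unreleased requests, has makespan
$$\operatorname{ms}(\sigma)=\max\Big\{\ell(\sigma),\ \max_i\big(t_i+\ell_i(\sigma)\big)\Big\}.\tag{1}$$
If $\mu$ is the length of a minimum spanning tree on $O$ and the locations, then
$$\max\{\mu,\ \max_i t_i\}\le Z\le \max_i t_i+2\mu.\tag{2}$$

**Our prediction setting.** The algorithm is given a prediction $p_i$ of each $x_i$ in advance. Let $\Delta=\sum_i d(x_i,p_i)$. The error is $\eta=\Delta/F$, where $F\le Z$ is the optimum without release times. The competitive ratio at $\eta=0$ is the *consistency*. A bound on the ratio as a function of $\eta$ is its *smoothness*, and a bound valid for all $\eta$ is its *robustness*.

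**Structured spaces.** A space has doubling dimension at most $k$ if every ball is covered by $2^k$ balls of half the radius. A set of points in a ball of radius $\rho$ with pairwise distances at least $\theta\rho$ then has size bounded by a function of $k$ and $\theta$. We call this the *packing bound*.

A minor-free space is given as a $K_h$-minor-free graph with edge lengths, where $h\ge4$. Requests may lie on edges. Subdividing those edges keeps the graph $K_h$-minor-free. We treat $k$ and $h$ as constants.

## 3 Oracle-based framework: the NOW algorithm

In this section the locations are known and $0<\varepsilon\le1/2$.

**Definition 5 (Oracle).** A *$\gamma$-oracle* receives an offline instance whose release times are 0 or one other value. It returns an order whose makespan is at most $\gamma$ times the optimum.

At time $T$, let $I(T)$ be the instance in which the released requests have release time 0 and all other requests have release time $T$. The online algorithm can construct $I(T)$.

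> **Algorithm 1 (NOW).**
>
> 1. Wait at $O$. At the times $T=(\mu/2)(1+\varepsilon)^j$, for $j=0,1,\dots$, call the oracle on $I(T)$.
> 2. Stop at the first $T$ for which the returned order $\sigma$ has makespan at most $2\gamma T$ in $I(T)$.
> 3. Follow $\sigma$, waiting at unreleased requests.

**Lemma 6.** *NOW makes $O(1/\varepsilon)$ calls and leaves at a time $T\le(1+\varepsilon)Z/2$. Its order satisfies $\ell(\sigma)\le2\gamma T$, and $\ell_i(\sigma)\le(2\gamma-1)T$ for each request $q_i$ that is unreleased at time $T$.*

*Proof.* No release time in $I(T)$ exceeds the true one, so the optimum of $I(T)$ is at most $Z$. The test in Step 2 therefore succeeds whenever $T\ge Z/2$. The first test takes place at time $\mu/2\le Z/2$, which gives the bound on $T$.

By (2), the optimum of $I(T)$ is also at most $T+2\mu$. So the test succeeds whenever $T\ge2\mu$, which bounds the number of calls. The two length bounds follow from (1) applied to $I(T)$. ∎

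*Proof of Theorem 1.* If the server never waits after time $T$, it finishes by
$$T+\ell(\sigma)\le(1+2\gamma)T\le(1+\varepsilon)(\gamma+1/2)Z.$$
Otherwise, let $q_i$ be the last request at which it waits. This request was unreleased at time $T$, so the server finishes at
$$t_i+\ell_i(\sigma)\le Z+(2\gamma-1)T\le(1+\varepsilon)(\gamma+1/2)Z.\qquad∎$$

## 4 Performance guarantees for LA-OLTSP: the LA-NOW algorithm

We now allow wrong predictions, and use an oracle with $\gamma=1+\varepsilon$.

> **Algorithm 2 (LA-NOW).**
>
> 1. Run NOW on the predicted locations. Once the server is at $p_i$ and $q_i$ is released, make a round trip from $p_i$ to $x_i$.
> 2. At the last release time $t_f$, compute the following alternatives, calling the oracle on the true locations with all release times 0.
>    - Closed variant: go to $O$ and follow the oracle's tour.
>    - Open variant: for each $y\in\{O,x_1,\dots,x_n\}$, go to $y$ and follow the oracle's path starting at $y$.
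> 3. Switch to the best alternative if it finishes earlier than Step 1 would.

The comparison in Step 3 is possible because the whole input is known at time $t_f$.

### 4.1 Smoothness

**Lemma 7.** *LA-NOW has competitive ratio at most $3/2+3\varepsilon+(5+6\varepsilon)\eta$.*

*Proof.* Let $Z_p$ be the optimum for the predicted locations and the true release times. Replacing every $x_i$ by $p_i$ changes each length in (1) by at most $2\Delta$. Hence $Z_p\le Z+2\Delta$.

By Theorem 1, NOW finishes on the predicted instance by time $(3/2+3\varepsilon)Z_p$. The round trips delay it by at most $2\Delta$, and Step 3 can only help. Thus
$$|\mathrm{ALG}|\le(3/2+3\varepsilon)(Z+2\Delta)+2\Delta,$$
and the claim follows from $\Delta\le\eta Z$. ∎

### 4.2 Robustness

**Lemma 8.** *LA-NOW is $(11/4+2\varepsilon)$-robust in the closed variant and $(17/6+2\varepsilon)$-robust in the open variant.*

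*Proof.* Let $z$ be the position of the server at time $t_f\le Z$. If the server has not yet left $O$, it finishes by $(1+\gamma)Z$. Otherwise it left at some time $T$, and $d(z,O)\le Z-T$. The point $z$ lies either on the predicted route, which has length at most $2\gamma T$, or on a shortest path between some $p_i$ and $x_i$.

**Closed variant.** Every point of the predicted route is within $\gamma T$ of $O$, and $d(x_i,O)\le Z/2$. On a shortest path between $p_i$ and $x_i$ we have
$$2d(z,O)\le d(p_i,O)+d(x_i,O)+d(p_i,x_i)\le 2d(p_i,O)+2d(x_i,O).$$
In either case,
$$d(z,O)\le\min\{Z-T,\ Z/2+\gamma T\}\le(3/4+\varepsilon)Z,$$
as one sees by comparing $T$ with $Z/4$. The alternative finishes by $t_f+d(z,O)+\gamma Z\le(11/4+2\varepsilon)Z$.

**Open variant.** Let $y$ be the last location of an optimal solution. From each of $O$ and $y$ there is a path of length at most $Z$ through all requests.

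If $z$ is on the predicted route, then $d(z,O)\le2\gamma T$. Otherwise,
$$d(z,O)+d(z,y)\le d(p_i,O)+d(p_i,x_i)+d(x_i,y)\le 2d(p_i,O)+d(O,x_i)+d(x_i,y)\le4\gamma T+Z.$$
So the nearer of $O$ and $y$ is within distance
$$\min\{Z-T,\ Z/2+2\gamma T\}\le(5/6+\varepsilon)Z$$
of $z$, as one sees by comparing $T$ with $Z/6$. The corresponding alternative finishes by $(17/6+2\varepsilon)Z$. ∎

*Proof of Theorem 3, given Theorem 2.* Theorem 2 supplies the oracle, which is called $O(n+1/\varepsilon)$ times. For $\eta\le1$, Lemma 7 gives ratio at most $3/2+5\eta+9\varepsilon$. For $\eta>1$, Lemma 8 gives a smaller bound. Rescale $\varepsilon$. ∎

## 5 A polynomial-time algorithm for general metrics

We now prove Theorem 4. It suffices to treat the closed variant, since its optimum exceeds the open optimum by at most $R\le\sqrt{RZ}$. Assume $R>0$.

Let $\mu(t)$ be the length of a minimum spanning tree on $O$ and the requests that are unreleased at time $t$. An optimal solution visits all these points between times $t$ and $Z$, so
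$$\mu(t)\le\max\{Z-t,\ 0\}.\tag{3}$$

The algorithm keeps a tour through $O$ and all unserved requests. It serves a short arc of this tour and reinserts the unreleased requests that it had to skip. By (3), reinsertion becomes cheap as time approaches $Z$.

**Lemma 9 (Arc Removal).** *Suppose that the server is at $O$ at time $t$, and that the tour has length $L>b>0$. The server can make a round trip of length at most $b+2R$ after which the tour has length at most*
$$L-b+2R+2\mu(t)\,b/L.$$
*The trip and the new tour can be computed in polynomial time.*

*Proof.* View the tour as a circle of length $L$ and choose an arc of length $b$. Go from $O$ to the first request on the arc, visit the requests on the arc in order, and return to $O$. This takes at most $b+2R$ and serves every request on the arc that was released by time $t$.

The requests outside the arc lie on a closed walk through $O$ of length at most $L-b+2R$. Root the spanning tree that defines $\mu(t)$ at $O$. For each request on the arc that was unreleased at time $t$, add two copies of the edge to its parent.

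Following parents from such a request eventually leads to $O$ or to an unreleased request outside the arc. Both lie on the closed walk. The resulting multigraph is therefore connected and Eulerian, and shortcutting gives the new tour.

A uniformly random arc contains each request with probability $b/L$. The added edges thus have expected length $2\mu(t)b/L$. There are $O(n)$ combinatorially distinct arcs, and we take the best. ∎

> **Algorithm 3.**
>
> 1. Compute a tour of length $L_0\le\alpha Z$. Set $\Lambda=4L_0/5$, $N=\lceil\sqrt{L_0/R}\,\rceil$ and $b=\Lambda/(2N)$.
> 2. For $i=1,\dots,N-1$: wait until $\mu(t)\le(N-i)b$. If the current tour is longer than $\Lambda$, apply Lemma 9.
> 3. Wait until all requests are released, and follow the current tour.

*Proof of Theorem 4.* We have $Nb=2L_0/5\le Z$. By (3), the condition of iteration $i$ holds at all times from $Z-(N-i)b$ on. Each iteration takes at most $b+2R$. By induction, iteration $i$ starts by time $Z-(N-i)b+2R(i-1)$. The final tour therefore starts by time $Z+2RN$.

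If iteration $i$ applies Lemma 9, the length of the tour changes by at most
$$-b+2R+\frac{2(N-i)b^2}{\Lambda}=-\frac{ib}{N}+2R.$$
If some iteration finds a tour of length at most $\Lambda$, the final tour thus has length at most $\Lambda+2RN$. Otherwise its length is at most
$$L_0-\frac{(N-1)b}{2}+2RN=\Lambda+\frac b2+2RN,$$
where we used $Nb/2=\Lambda/4=L_0-\Lambda$. Altogether,
$$|\mathrm{ALG}|\le Z+\frac{4L_0}5+\frac{\Lambda}{4N}+4RN\le(1+4\alpha/5)Z+O(\sqrt{RZ}).$$
The running time is polynomial, since $L_0=O(nR)$ and hence $N=O(\sqrt n)$. ∎

## 6 Polynomial-time oracles for specific metric spaces

It remains to prove Theorem 2. Call the origin and the request locations *terminals*, and assume $\mu>0$. We write $w(\cdot)$ for total edge length, and let $0<\varepsilon\le1/3$.

**Definition 10 (Contraction Pair).** An *$(\varepsilon,\tau)$-contraction pair* consists of an edge-weighted graph $G$ containing the terminals and a set $C$ of its edges, such that:

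- **(a)** $d(u,v)\le d_G(u,v)\le(1+\varepsilon)d(u,v)+\varepsilon\mu/n$ for all terminals $u,v$;
- **(b)** $w(C)\le\varepsilon\mu$;
- **(c)** the graph $G/C$, obtained by contracting $C$, has treewidth at most $\tau$.

### 6.1 From contraction pairs to routes

**Lemma 11.** *Suppose that all release times lie in $\{a_1,\dots,a_K\}$, where $0=a_1<\dots<a_K$. Given an $(\varepsilon,\tau)$-contraction pair, a route with makespan at most $(1+(2K+4)\varepsilon)Z$ can be computed in time $f(\tau,K)\,(|G|/\varepsilon)^{O(K)}$.*

*Proof.* We may assume that each of $a_2,\dots,a_K$ occurs. A request has *class* $j$ if its release time is $a_j$.

A *layered route* is a sequence of walks $W_1,\dots,W_K$, where $W_i$ goes from $s_i$ to $s_{i+1}$ and $s_1=O$. In the closed variant we also require $s_{K+1}=O$. Every request of class $j$ must lie on some $W_i$ with $i\ge j$. The *value* of the route is
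$$\max_i\Big(a_i+\sum_{j\ge i}w(W_j)\Big).$$
Starting each $W_i$ no earlier than time $a_i$ turns a layered route into a solution whose makespan is at most this value.

Conversely, take an optimal order. For $2\le i\le K$, cut it at the first request of class at least $i$. By (1), this gives a layered route of value at most $Z$, and all its endpoints $s_i$ are terminals.

**Passing to $G/C$.** Replace each of the at most $n+1$ hops of this route by a shortest path in $G$. By (a), the value becomes at most $(1+\varepsilon)Z+2\varepsilon\mu$.

Now contract $C$, and give each contracted vertex the largest class among its requests. The route remains layered, because it visits a request of that largest class in an admissible walk. Deleting pairs of parallel copies, we may assume that each $W_i$ uses each edge at most twice. We then regard $W_i$ as a connected multigraph containing $s_i$ and $s_{i+1}$, with the degree parities of an $s_i$–$s_{i+1}$ walk.

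**Dynamic program.** Let $B=\max\{\mu,a_K\}$, so that $B\le Z\le3B$. Round all edge lengths down to multiples of $\varepsilon B/(2K|E(G)|)$. This changes the total length of the $K$ multigraphs by at most $\varepsilon B$.

Enumerate the endpoints $s_i$. Compute a tree decomposition of $G/C$ of width $\tau$ [17], make it nice, and add the endpoints to every bag. For each of the $K$ partial multigraphs, a state records:

- which vertices of the bag it contains;
- their partition into connected components;
- their degree parities;
- its rounded length, which we may require to be at most $6B$.

When an edge is introduced, we choose its multiplicity 0, 1 or 2 in each multigraph. When a vertex is forgotten, we check three conditions. Its degrees must be even. Its class requirement must be met. In each multigraph containing it, its component must keep another vertex in the bag.

At a join node, the two states must contain the same bag vertices. We merge their partitions, and add their parities and lengths. At the root we check connectivity, together with the parities and class requirements of the endpoints.

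This computes all feasible vectors of rounded lengths within the stated time. We select a solution of minimum rounded value.

**Lifting to $G$.** For each $i$, take the edges of $W_i$ in $G$. Add two copies of a spanning tree of every component of $C$ that $W_i$ visits.

Each such component contains an even number of vertices of the wrong parity. Pair them up, and delete one copy of each tree edge that lies on an odd number of the paths joining the pairs. The multigraph stays connected and now has an Euler walk from $s_i$ to $s_{i+1}$. This walk visits every vertex of those components, so all class requirements hold.

By (b), each of the $K$ walks grows by at most $2\varepsilon\mu$. The value is therefore at most
$$(1+\varepsilon)Z+2\varepsilon\mu+\varepsilon B+2K\varepsilon\mu\le(1+(2K+4)\varepsilon)Z.$$
Since $d\le d_G$ on terminals, serving the requests in the resulting order takes no longer in the original space. ∎

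If the space itself has treewidth $\tau$, we can take $C=\emptyset$. The oracle then runs in time $f(\tau)$ times a polynomial in the input size and $1/\varepsilon$. This covers all trees, flowers and cacti.

### 6.2 Minor-free graphs

We use two known theorems about $K_h$-minor-free graphs.

- **Subset spanners [11].** Given a set of terminals and $\varepsilon$, one can compute in polynomial time a subgraph that preserves terminal distances within a factor $1+\varepsilon$. Its length is at most $O_h(\operatorname{poly}(1/\varepsilon))$ times that of a minimum Steiner tree of the terminals.
- **Contraction decomposition [12].** For every $m$, one can partition the edges in polynomial time into $m+1$ sets such that contracting any one of them leaves treewidth $O_h(m)$.

**Lemma 12.** *In a minor-free space, an $(\varepsilon,\tau)$-contraction pair with $\tau=\tau(h,\varepsilon)$ can be computed in polynomial time.*

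*Proof.* Let $G$ be the subset spanner. It is $K_h$-minor-free and has length at most $\Gamma\mu$, for some $\Gamma=\Gamma(h,\varepsilon)$. Apply the decomposition with $m=\lceil\Gamma/\varepsilon\rceil$, and let $C$ be the set of least length. ∎

### 6.3 Doubling metrics

Here we use one result on spanners. In a finite metric of bounded doubling dimension, the greedy $(1+\xi)$-spanner has length at most $\xi^{-O(1)}$ times that of a minimum spanning tree [10].

**Lemma 13.** *In a space of doubling dimension $k$, an $(\varepsilon,\tau)$-contraction pair with $\tau=\tau(k,\varepsilon)$ can be computed in time $f(k,\varepsilon)$ times a polynomial in the input size.*

The rest of this subsection proves the lemma. All constants may depend on $k$ and $\varepsilon$.

**Nets and regular edges.** Scale distances so that $\varepsilon\mu/(8n)=1$. Let $N_0$ be a maximal set of terminals with pairwise distances at least 1. Join each other terminal to its nearest point of $N_0$, and put these pendant edges in $C$. Their total length is at most $\varepsilon\mu/8$. From now on we work on $N_0$, and all balls are centered at points of $N_0$.

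Let $N_{j+1}$ be a maximal subset of $N_j$ with pairwise distances at least $2^{j+1}$. For a point $u$, let $u_0=u$, and let $u_{j+1}$ be a point of $N_{j+1}$ nearest to $u_j$. The path $u_0,\dots,u_j$ has length at most $2^{j+1}$.

Put $\xi=\varepsilon/32$. An edge of length $\lambda$ is *regular* if, for some $j$, both its ends lie in $N_j$ and $\lambda\le2^{j+2}/\xi$.

Any edge $uv$ of length $\lambda$ can be replaced by a walk of regular edges of length at most $(1+8\xi)\lambda$. If $\xi\lambda<1$, the edge is already regular. Otherwise, take the largest $j$ with $2^j\le\xi\lambda$ and use the walk
$$u_0,\dots,u_j,\ v_j,\dots,v_0.$$

Apply this replacement to the greedy $(1+\xi)$-spanner of $N_0$. We obtain a graph $H_0$ with regular edges, stretch at most $1+\varepsilon$, and length at most $\Gamma\mu$ for a constant $\Gamma\ge1$.

Below, $H$ always denotes a simple graph with regular edges and with at most one vertex at each point of $N_0$. Let $w_H(x,\rho)$ be the total length of its edges with both ends in the ball $B(x,\rho)$. The packing bound gives constants $p$ and $c$ with the following properties.

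- **(P1)** At most $p$ vertices in $B(x,3\rho)$ are incident to an edge longer than $\rho/4$. Indeed, such vertices lie in nets $N_j$ with $2^j>\xi\rho/16$, and the nets are nested.
- **(P2)** The points of $N_0$ in $B(x,3\rho)$ are covered by $c$ balls of radius $\rho/4$.

The *boundary* of a ball is the set of vertices inside it that have a neighbor outside it.

**Claim 14 (Cuts).** *For all $x$ and $\rho>0$, there is an $r\in[\rho,2\rho]$ such that the boundary of $B(x,r)$ has at most $p+w_H(x,3\rho)/\rho$ vertices.*

*Proof.* Choose $r$ uniformly at random. By (P1), edges longer than $\rho$ contribute at most $p$ boundary vertices. An edge of length $\lambda\le\rho$ can be cut only if it lies in $B(x,3\rho)$, and it is then cut with probability at most $\lambda/\rho$. ∎

Call $H$ *$Q$-sparse* if $w_H(x,\rho)\le Q\rho$ for all $x$ and all $\rho\in\{1,2,4,\dots\}$.

**Claim 15 (Sparse Graphs).** *A $Q$-sparse graph has treewidth at most $3(c+1)(p+6Q)$, where $Q$ is an integer.*

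*Proof.* We use a standard criterion [18, Chapter 11]. Suppose that for every vertex set $A$, one can delete at most $m$ vertices so that each remaining component contains at most half of $A$. Then the treewidth is at most $3m$.

Sparsity gives $w_H(x,\rho)\le2Q\rho$ for every real $\rho>0$. So each boundary supplied by Claim 14 has at most $p+6Q$ vertices.

The case $|A|\le1$ is trivial. Otherwise, let $\rho\ge1$ be the smallest power of two such that some ball $B(x,\rho)$ contains more than half of $A$. Every ball of radius $\rho/2$ contains at most half of $A$.

Delete the boundary of a ball $B(x,r)$ with $r\in[\rho,2\rho]$. Next, cover this ball by $c$ balls of radius $\rho/4$. Around each of their centers, delete the boundary of a ball whose radius lies in $[\rho/4,\rho/2]$. By Claim 14, at most $(c+1)(p+6Q)$ vertices are deleted in total.

A remaining component lies either outside $B(x,r)$ or inside a ball of radius $\rho/2$. In both cases it contains at most half of $A$. ∎

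**Removing dense balls.** Let $\kappa=\varepsilon/(4\Gamma)$, and let $q\ge p^2$ be a large integer constant, fixed below. Start with $H=H_0$. While $H$ is not $q$-sparse, perform the following iteration.

1. Choose $x$ and a power of two $\rho\ge1$ with $w_H(x,\rho)>q\rho$, taking $\rho$ as small as possible.
2. Choose $r\in[\rho,2\rho]$ by Claim 14. Let $P$ be the subgraph induced by $B(x,r)$, and let $S$ be its boundary. We call $P$ a *piece*.
3. Remove from $H$ all edges of $P$, and all vertices of $P$ outside $S$.
4. Connect $S$ by regular edges of total length at most $\kappa q\rho$, and put these edges in $C$. Reuse vertices and edges of $H$ where they exist, and create new ones otherwise.

In Step 4, a point whose vertex was removed earlier receives a fresh vertex. A removed vertex never returns to $H$.

**Claim 16.** *For a large enough constant $q$, Step 4 is always possible, and every piece is $(c+3)q$-sparse.*

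*Proof.* We first bound $w_H(x,3\rho)$. By (P2), each edge of length at most $\rho/4$ in $B(x,3\rho)$ lies in one of $c$ balls of radius $\rho/2$. By the minimality of $\rho$, these edges have total length at most $cq\rho/2$. By (P1), there are at most $p^2/2$ longer edges, each of length at most $6\rho$. Hence
$$w_H(x,3\rho)\le(c+3)q\rho.$$
This proves sparsity of $P$ at radii at least $\rho$, and the minimality of $\rho$ proves it at smaller radii. By Claim 14, it also gives $|S|\le(c+4)q$.

For $\theta>0$, take a maximal subset of $S$ with pairwise distances at least $\theta\rho$. By the packing bound, its size is at most some $c_\theta$ that does not depend on $q$. Connect this subset by a path, and join each other vertex of $S$ to its nearest point of the subset. After making the edges regular, the total length is at most
$$2\big(4c_\theta+(c+4)q\theta\big)\rho.$$
Set $\theta=\kappa/(4(c+4))$ and then take $q\ge16c_\theta/\kappa$. The length is then at most $\kappa q\rho$. ∎

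*Proof of Lemma 13.* Each iteration removes length more than $q\rho$ from $H$ and adds at most $\kappa q\rho\le q\rho/2$. Summing over the iterations gives
$$\sum q\rho\le2w(H_0)\le2\Gamma\mu.$$
Since $\rho\ge1$ and $\mu=8n/\varepsilon$, there are $O(n)$ iterations. The edges put in $C$ by Step 4 have total length at most $2\kappa\Gamma\mu=\varepsilon\mu/2$. Together with the pendant edges, this proves (b).

Let $G$ be the union of all pieces, the final graph $H$, and the pendant edges. Every edge of $G$ has the length of the distance between its two points, so $d_G\ge d$ on terminals. Since $G$ contains $H_0$, any two terminals satisfy
$$d_G(u,v)\le2+(1+\varepsilon)(d(u,v)+2)\le(1+\varepsilon)d(u,v)+\varepsilon\mu/n.$$
This proves (a).

For (c), Claims 15 and 16 give a constant $\tau_0$ that bounds the treewidth of every piece and of the final graph. Let $P_j$ and $S_j$ be the piece and the boundary of iteration $j$. Let $G_j$ be the union of the final graph and all pieces from iteration $j$ on.

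Then $G_j=P_j\cup G_{j+1}$, and these two graphs share exactly the vertices of $S_j$. Moreover, $S_j$ is connected by edges of $C$ within $G_{j+1}$. After contracting $C$, the two sides therefore share at most one vertex.

The side coming from $P_j$ is a minor of the graph obtained from $P_j$ by identifying $S_j$. It has treewidth at most $\tau_0+1$. Gluing two graphs at a single vertex does not increase the larger of their treewidths. By backward induction on $j$, the graph $G_1/C$ has treewidth at most $\tau_0+1$. The pendant edges disappear under contraction, so the same holds for $G/C$. ∎

*Proof of Theorem 2.* With at most two distinct release times, combine Lemma 11 with Lemma 12 or 13, and rescale $\varepsilon$. Here $K\le3$, so the degree of the polynomial does not depend on $\varepsilon$.

For arbitrary release times, let $B=\max\{\mu,\max_it_i\}\le Z$. Round each release time down to a multiple of $\varepsilon B$. This does not increase the optimum and leaves $K\le1/\varepsilon+1$ values. Apply the lemmas with accuracy $\varepsilon/(2K+4)$, and delay the resulting route by $\varepsilon B$. Its makespan is at most $(1+2\varepsilon)Z$. ∎

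## 7 Conclusion

With predicted locations, consistency arbitrarily close to the optimal 3/2 is achievable in polynomial time in all doubling and minor-free metrics. In every space, the online problem with known locations loses at most an additive $1/2+\varepsilon$ in the ratio relative to an offline problem with two release times.

Two questions remain open. The first is whether exactly 3/2 is achievable in polynomial time in structured spaces. The second concerns arbitrary metrics, where Theorem 4 has an additive term and does not go below 2. By Theorem 1, an offline $\gamma$-approximation with $\gamma<2$ for two release times would beat $5/2$ without any additive term.
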